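\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem*{TheoA}{Theorem \ref{Main} (short form)}
\newtheorem*{TheoB}{Theorem \ref{ASS}}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Defn}[Theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\rep}{{\rm rep}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\rrep}{\overline{\rm rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
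\newcommand{\II}{\mathcal{I}}

\begin{document}

\title[The Auslander-Reiten quiver of an arbitrary quiver]{The Auslander-Reiten quiver of the locally finite dimensional representations of an arbitrary quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field, let $Q$ be any quiver, and let $\rep(Q)$ be the category of locally finite dimensional representations of $Q$. We determine the almost split sequences of $\rep(Q)$ and the shapes of all its Auslander-Reiten components. This extends a theorem of Paquette, in which $k$ is algebraically closed and $Q$ is locally finite and interval finite. We also classify the linear components left undetermined by that theorem. Those which have an arrow are infinite. There are exactly two for each ray of degree two vertices whose orientation changes infinitely often, except in type $\mathbb{A}_\infty$, where the two coincide.
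\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary field $k$. A quiver $Q=(Q_0,Q_1)$ is always assumed to be connected, and nothing else is assumed: it may have oriented cycles, vertices of infinite degree, and infinitely many arrows between two vertices. We write $\Rep(Q)$ for the category of its $k$-linear representations. Its full subcategory $\rep(Q)$ consists of the \emph{locally finite dimensional} representations, which have a finite dimensional space at each vertex. The quiver is \emph{interval finite} if there are finitely many paths between any two vertices, and \emph{strongly locally finite} if it is also locally finite. An \emph{infinite sourced path} is a path $y_0\to y_1\to\cdots$, and an \emph{infinite sinked path} is a path $\cdots\to y_1\to y_0$. Vertices may repeat, so an oriented cycle gives paths of both kinds.

\medskip

Our starting point is the main theorem of Paquette \cite[Theorem 5.11]{Pa3}. For $k$ algebraically closed and $Q$ infinite and strongly locally finite, it says that the Auslander-Reiten quiver $\Gamma_Q$ of $\rep(Q)$ consists of a preprojective component, a preinjective component, quasi-wings and, unless $Q$ is a star quiver, some further components which are \emph{linear}, that is, connected subquivers of $\cdots\to\circ\to\circ\to\cdots$. Two questions remain. The first is what happens for other quivers. The second is which linear components occur; the theorem does not decide, for a given $Q$, whether any of them has an arrow. We answer both.

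A \emph{tail} of $Q$ is a ray in the underlying graph whose vertices, except possibly the first, have degree two in $Q$. Tails which eventually coincide are identified. A tail is \emph{zigzag} if its orientation changes infinitely often. For a non-empty interval $I$ of $\Z$, the \emph{quasi-wing} $W_I$ has vertices $(i,j)$, for $i\le j$ in $I$, and arrows $(i,j-1)\to(i,j)\to(i+1,j)$, for $i<j$. Thus $W_\Z=\Z\mathbb{A}_\infty$, and an isolated vertex is a quasi-wing. We leave aside the finite Dynkin quivers and the Euclidean quivers, for which $\Gamma_Q$ is classical. The oriented cycles, including the loop, count as Euclidean.

\begin{TheoA}
Let $Q$ be neither finite Dynkin nor Euclidean. Then $\Gamma_Q$ is the disjoint union of the following.
\begin{enumerate}[$(1)$]
\item A preprojective part, which is a full predecessor closed subquiver of $\N Q^{\rm op}$.
\item A preinjective part, which is a full successor closed subquiver of $\N^-Q^{\rm op}$.
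\item Quasi-wings.
\item Two infinite linear components $\LL_T^+$ and $\LL_T^-$ for each zigzag tail $T$. They coincide if and only if $Q$ is of type $\mathbb{A}_\infty$.
\end{enumerate}
\end{TheoA}

The full statement also says exactly when $\LL_T^\pm$ is infinite in both directions. Part (4) is new already for strongly locally finite quivers: every linear component in part (4) of Paquette's theorem is either a single vertex or some $\LL_T^\pm$.

\medskip

Paquette also proved that an almost split sequence of locally finite dimensional modules over a Hom-finite Krull-Schmidt category ends in a finitely presented module \cite[Theorem 4.1]{Pa3}; see also \cite{Pa1}. The path category of $Q$ is Hom-finite only when $Q$ is interval finite. For a general quiver, one more condition appears.

\begin{TheoB}
An indecomposable $N\in\rep(Q)$ is the ending term of an almost split sequence in $\rep(Q)$ if and only if $N$ is finitely presented and not projective, and $D\Tr N$ is locally finite dimensional. The starting term is then $D\Tr N$, which is finitely co-presented.
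\end{TheoB}

Our main tool is Proposition \ref{Step}. From an irreducible monomorphism $L\to M$ with cokernel $N$, it produces an irreducible monomorphism $L'\to L$ with cokernel $D\Tr N$, apart from two boundary cases. Over a finite dimensional algebra, such a step is read off from the almost split sequence ending in $L$, as in the ladders of Igusa and Todorov \cite{IT}. Here that sequence need not exist, and we use a duality of functors instead. If the step can be repeated forever, the dimension vectors of the cokernels force $Q$ to have a tail.

\medskip

For strongly locally finite quivers, the components in (1)--(3) which contain a finitely presented or finitely co-presented representation were described by Bautista, Liu and Paquette \cite{BLP} and by Paquette \cite{Pa2}. The latter paper uses a subcategory $\rrep(Q)$, which contains these representations and whose indecomposable objects form a union of components of $\Gamma_Q$. The linear components of \cite{Pa3} are the components outside $\rrep(Q)$. Our construction of quasi-wings follows the pattern set for finite quivers in \cite{Ri,ABPRS}. In the category of all modules over a ring, \v{S}aroch \cite{Sa} proved the conjecture of Krause \cite{Kr} that almost split sequences end in finitely presented modules. His test modules are very large, so they are not available in $\rep(Q)$. Later work in other directions includes the existence theorems of Lin and Liu \cite{LiL} and the study of thread quivers in \cite{PRY}.

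\section{Basic facts and the translation}

The category $\Rep(Q)$ is hereditary, and $\rep(Q)$ is closed in it under subobjects, quotients and extensions. We write $\Ext$ for $\Ext^1$. For $X,Y\in\Rep(Q)$, the spaces $\Hom(X,Y)$ and $\Ext(X,Y)$ are the kernel and the cokernel of the standard map
\begin{equation}\label{Std}
\prod_{x\in Q_0}\Hom_k(X(x),Y(x))\longrightarrow\prod_{\alpha:x\to y}\Hom_k(X(x),Y(y)).
\end{equation}
Let $D=\Hom_k(-,k)$. If $Y\in\rep(Q)$, this map is the dual of a map between direct sums of spaces $X(x)\otimes DY(y)$. Hence, for any directed system $(X_i)$,
\begin{equation}\label{Lim}
\Ext(\varinjlim X_i,Y)=\varprojlim\Ext(X_i,Y)\qquad\text{for }Y\in\rep(Q).
\end{equation}
Applied at each vertex, $D$ gives a duality between $\rep(Q)$ and $\rep(Q^{\rm op})$, and we use the duals of our statements freely. Every object of $\rep(Q)$ is a direct sum of indecomposable objects with local endomorphism algebras; see \cite{GR} and \cite[Theorem 1.1]{BC}. For $X$ indecomposable in $\rep(Q)$, let $k_X$ be the residue division algebra of $\End(X)$. It is finite dimensional, because $\End(X)$ acts on some non-zero $X(x)$.

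Let $P_x$ be the projective representation with basis the paths starting at $x$, and let $I_x$ be the dual of the corresponding representation of $Q^{\rm op}$. These need not lie in $\rep(Q)$. \emph{Projective} always means projective in $\Rep(Q)$, and \emph{finitely presented} means being the cokernel of a morphism between finite direct sums of $P_x$'s. An object $X$ of $\rep(Q)$ is called \emph{injective}, or \emph{finitely co-presented}, if $DX$ is projective, or finitely presented, respectively. Let $S_x$ be the one dimensional representation at $x$ on which all arrows act as zero, and put $S=\bigoplus_{x\in Q_0}S_x\in\rep(Q)$.

The first two parts of the next lemma go back to Lewin \cite{Le} for free algebras; see \cite{AB} for finite quivers. We include the usual leading term argument, since our quivers are arbitrary.

\begin{Lemma}\label{Free}
\begin{enumerate}[$(1)$]
\item A subrepresentation of a direct sum of $P_x$'s is a direct sum of $P_x$'s.
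\item A finitely presented representation $C$ has a projective subrepresentation of finite codimension. The subrepresentations of finite codimension of $C$ have zero intersection.
\item If $C\in\rep(Q)$ is finitely presented and finitely co-presented, then $C$ is finite dimensional.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $R\subseteq P$, where $P$ is a direct sum of $P_x$'s. Well-order the arrows and the summands. Order the basis paths of $P$ by length, then by summand, then lexicographically. A \emph{tip} is the largest path occurring in a non-zero element of some $R(x)$. Prolongations of tips are tips. Call a tip \emph{minimal} if none of its proper initial segments is a tip, and choose for each minimal tip an element of $R$ having this tip. The images of the chosen elements under all paths have every tip exactly once, so they form a basis of $R$. This proves (1).

Let $C=P/R$ with $P$ and $R$ finitely generated. There are finitely many minimal tips, so the set $\Sigma$ of their proper initial segments is finite. The paths which are neither tips nor in $\Sigma$ are closed under prolongation. They span a subrepresentation $F$ which embeds in $C$ with finite codimension. Given $0\ne v\in F$, the basis paths of $F$ which are not initial segments of a path occurring in $v$ span a subrepresentation of finite codimension not containing $v$. This proves (2).

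In (3), $C$ embeds in a finite sum $\bigoplus I_{b_i}$. So each basis path of $F$ can be prolonged to one ending at some $b_i$. As $\bigoplus F(b_i)$ is finite dimensional, so is $F$.
\end{proof}

By (1), the finitely presented representations are closed under kernels, cokernels and extensions. Moreover, an indecomposable representation with a non-zero morphism to a projective is some $P_y$, and a finitely generated $N$ is finitely presented if and only if $\Ext(N,S)$ is finite dimensional. By \eqref{Std}, a finite dimensional representation is therefore finitely presented if and only if finitely many arrows start in its support.

\medskip

For $N$ finitely presented, $x\mapsto\Ext(N,P_x)$ is a finitely presented representation $\Tr N$ of $Q^{\rm op}$. Put $\tau N=D\Tr N$. Since $\Ext(N,-)\cong\Tr N\otimes-$, there are natural isomorphisms
\begin{equation}\label{ARF}
\Hom(X,\tau N)\cong D\Ext(N,X)\qquad\text{for }X\in\Rep(Q).
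\end{equation}
The functor $\tau$ is left exact. It is exact on a short exact sequence whose first term has no non-zero projective summand. Dually, put $\tau^-=\Tr D$.

Let $\F^+$ be the class of finitely presented $N\in\rep(Q)$ with $\tau N\in\rep(Q)$. It is closed under extensions and finitely presented subrepresentations. Dually, let $\F^-$ be the class of finitely co-presented $L$ with $\tau^-L\in\rep(Q)$. The transpose is a duality on finitely presented representations without projective summands. So $\tau$ and $\tau^-$ are inverse equivalences between the objects of $\F^+$ without projective summands and the objects of $\F^-$ without injective summands.

If $N\in\F^+$ is indecomposable and not projective, Auslander's theorem \cite{Aus} gives a sequence $0\to\tau N\to E\to N\to0$ which is almost split in $\Rep(Q)$, hence in $\rep(Q)$. Its class is any non-zero element of $\Ext(N,\tau N)$ orthogonal to the radical of $\End(\tau N)$ under \eqref{ARF}.

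\begin{Lemma}\label{Dense}
Let $N$ be finitely presented. If a finite dimensional subspace $U$ of $(\tau N)(x)$ contains $V(x)$ for every finite dimensional subrepresentation $V$ of $\tau N$, then $U=(\tau N)(x)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Free}(2) for $\Tr N$, the linear forms in $U$ separate the elements of $(\Tr N)(x)$. Hence this space has dimension at most $\dim U$.
\end{proof}

\begin{Lemma}\label{Euler}
Let $N\in\F^+$ be indecomposable and not projective. The dimension vectors $\phi=\udim N$ and $\phi'=\udim\tau N$ satisfy
\begin{equation}\label{Mesh}
\phi(x)+\phi'(x)=\sum_{w\to x}\phi(w)+\sum_{x\to y}\phi'(y)\qquad\text{for all }x\in Q_0,
\end{equation}
where the sums are taken over arrows.
\end{Lemma}

\begin{proof}
By \eqref{Std}, the difference $\dim\Hom-\dim\Ext$ equals $\phi(x)-\sum_{w\to x}\phi(w)$ on the pair $(N,S_x)$, and $\phi'(x)-\sum_{x\to y}\phi'(y)$ on the pair $(S_x,\tau N)$. All four spaces are finite dimensional. By \eqref{ARF} and its dual, the two differences add up to zero.
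\end{proof}

For $X,Y$ indecomposable in $\rep(Q)$, put $\Irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. The vertices of $\Gamma_Q$ are the isomorphism classes of indecomposable objects, and the number of arrows $X\to Y$ is $\dim_{k_X}\Irr(X,Y)$. In every component this will turn out to equal $\dim_{k_Y}\Irr(X,Y)$. Irreducible morphisms are always taken in $\rep(Q)$. Each is a proper monomorphism or a proper epimorphism. We use the following standard facts and their duals, where $A,B,M$ are indecomposable; see \cite[Section 2]{AR} and \cite[Propositions 3.2 and 3.3]{Bau}.
\begin{enumerate}[(a)]
\item The restriction of an irreducible morphism $X\to M$ to a non-zero summand of $X$ is irreducible.
\item If there are two distinct arrows $A\to M$ and $B\to M$, possibly with $A=B$, then there is an irreducible morphism $A\oplus B\to M$.
\item If $E\to M$ is minimal right almost split, its restrictions to the non-zero summands of $E$ are, up to isomorphism, all the irreducible morphisms ending in $M$. The multiplicity of $A$ in $E$ is $\dim_{k_A}\Irr(A,M)$.
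\end{enumerate}

\section{Irreducible morphisms}

Let $F$ be a $k$-linear functor, covariant or contravariant, from $\rep(Q)$ to vector spaces. For $\delta\in F(L)$, let $\langle\delta\rangle$ be the subfunctor generated by $\delta$. We call $\delta$ a \emph{waist} of $F$ if $\langle\delta\rangle$ is comparable under inclusion with every subfunctor of $F$, or equivalently with every $\langle\eta\rangle$.

Consider a non-split exact sequence in $\rep(Q)$,
$$\delta:\quad 0\longrightarrow L\stackrel{f}{\longrightarrow}M\stackrel{g}{\longrightarrow}N\longrightarrow0.$$
By the criterion of Auslander and Reiten \cite[Proposition 2.7]{AR}, $f$ is irreducible if and only if, for every $v:X\to N$, either $v$ factors through $g$ or $g$ factors through $v$. This says that $g$ is a waist of $\Hom(-,N)$. In that case every non-surjective $v$ factors through $g$, so $N$ is indecomposable. Applying the criterion to epimorphisms $v$ shows that $\delta$ is a waist of $\Ext(N,-)$.

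For strongly locally finite quivers, the next result is \cite[Proposition 3.1(3)]{Pa3}. We use the same two limit arguments, but we must finish differently, because $\rep(Q)$ may contain no $P_x$.

\begin{Prop}\label{Coker}
Let $f:L\to M$ be an irreducible monomorphism, where $L$ is a finite direct sum of indecomposable objects. Then its cokernel $N$ is finitely presented.
\end{Prop}

\begin{proof}
By \eqref{Lim}, $\delta$ has non-zero restriction to some finitely generated $N'\subseteq N$. The inclusion of $N'$ does not factor through $g$, so $N'=N$. Write $N=P/R$, where $P$ is a finite direct sum of $P_x$'s and $R=\bigoplus_{i\in\Lambda}P_{y_i}$. Represent $\delta$ by a morphism $R\to L$, that is, by elements $l_i\in L(y_i)$. By \eqref{Lim} again, there is a finite $\Lambda_0\subseteq\Lambda$ such that $\delta$ has non-zero pullback to $N_0=P/\bigoplus_{i\in\Lambda_0}P_{y_i}$.

Let $X\in\rep(Q)$, and let $\xi:R\to X$ vanish on the summands indexed by $\Lambda_0$. Its class $[\xi]\in\Ext(N,X)$ has zero pullback to $N_0$. Thus $\delta\notin\langle[\xi]\rangle$, and so $[\xi]=a\delta$ for some $a:L\to X$. Since $\Hom(P,X)$ is finite dimensional, the map
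$$\theta_X:\Hom(L,X)\longrightarrow\prod_{i\notin\Lambda_0}X(y_i),\qquad a\longmapsto(a(l_i)),$$
has a finite dimensional cokernel. Taking $X=S$ shows that only finitely many $l_i$ are zero.

Now take $X=L$, and let $V$ be the preimage under $\theta_L$ of $\prod_{i\notin\Lambda_0}kl_i$. A radical endomorphism has no non-zero eigenvalue, so $\theta_L$ vanishes on the radical elements of $V$. As $\End(L)$ is finite dimensional modulo its radical, $\theta_L(V)$ is finite dimensional. It has finite codimension in $\prod_{i\notin\Lambda_0}kl_i$, so only finitely many $l_i$ are non-zero. Hence $\Lambda$ is finite.
\end{proof}

\begin{Lemma}\label{Waist}
Suppose that $F$ has finite dimensional values, that $L$ is indecomposable and that $\delta\in F(L)$ is a non-zero waist. Then $DF$ has a non-zero waist $u\in DF(L)$. If $F$ is covariant, $u$ can be chosen so that $\langle u\rangle(X)$ is the annihilator of $\rad(L,X)\delta$ for every $X$.
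\end{Lemma}

\begin{proof}
By symmetry, assume that $F$ is covariant. As $\End(L)$ is local, $\delta\notin\rad(L,L)\delta$. Choose $u$ vanishing on $\rad(L,L)\delta$ with $u(\delta)=1$.

Let $\eta\in F(X)$. If $\eta\in\rad(L,X)\delta$, then $u(b\eta)=0$ for all $b:X\to L$. Otherwise, since $\delta$ is a waist and the non-radical morphisms $L\to X$ are sections, $\delta=b\eta$ for some $b:X\to L$, and then $u(b\eta)=1$. So $\rad(L,X)\delta$ and $\langle u\rangle(X)$ are the annihilators of each other.

Let $v\in DF(X)$ lie outside $\langle u\rangle(X)$. Then $v(a\delta)\ne0$ for some $a:L\to X$. If $\eta\in F(L)$ and $u(\eta)\ne0$, then $\delta=b\eta$ for some $b$, whence $v(ab\eta)\ne0$. Thus $u$ vanishes on the annihilator of $\langle v\rangle(L)$. Therefore $u\in\langle v\rangle(L)$, and $u$ is a waist.
\end{proof}

The following is the key step of the paper.

\begin{Prop}\label{Step}
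Let $f:L\to M$ be an irreducible monomorphism with $L$ indecomposable, and let $N$ be its cokernel. Then one of the following holds.
\begin{enumerate}[$(1)$]
\item $L$ is projective.
\item $L\cong\tau N$, and $0\to L\to M\to N\to0$ is almost split.
\item There is an irreducible monomorphism $L'\to L$ with cokernel $\tau N$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition \ref{Coker}, $N$ is finitely presented, so $\Ext(N,-)$ has finite dimensional values on $\rep(Q)$. Lemma \ref{Waist} and \eqref{ARF} give a non-zero waist $u:L\to\tau N$ of the functor $\Hom(-,\tau N)$ on $\rep(Q)$. Note that $\tau N$ is not yet known to lie in $\rep(Q)$.

If $u$ is an isomorphism, then $\rad(L,X)\delta=0$ for all $X$. So $f$ is left almost split, and (2) holds because $\End(N)$ is local. If $u$ is a proper epimorphism, then it does not split, and the inclusion of its kernel is irreducible by the criterion. This is (3).

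Suppose that the image $U$ of $u$ is not $\tau N$. By Lemma \ref{Dense}, there is a finite dimensional subrepresentation $V$ of $\tau N$ with $V\not\subseteq U$. As $u$ is a waist, $U\subsetneq V$. We claim that every $p:Y\to L$ in $\rep(Q)$ with $up(Y)=U$ is a retraction. Let $K$ be the kernel of $up$. By heredity, $\Ext(V,K)\to\Ext(U,K)$ is onto. So $up$ extends to an epimorphism $q:Y'\to V$ in $\rep(Q)$ with $q^{-1}(U)=Y$. As a morphism to $\tau N$, $q$ does not factor through $u$. Hence $u=qs$ for some $s:L\to Y'$. The image of $s$ lies in $Y$, and $u(1-ps)=0$. Thus $1-ps$ is not invertible, so $ps$ is invertible. This proves the claim.

As $U$ is finite dimensional, the claim applies to the inclusion of some finitely generated subrepresentation of $L$. So $L$ is finitely generated. It also applies to all epimorphisms, so $\Ext(L,-)$ vanishes on $\rep(Q)$. In particular $\Ext(L,S)=0$, and $L$ is finitely presented. By \eqref{ARF} and Lemma \ref{Dense}, $\tau L=0$. By \eqref{ARF} again, $L$ is projective.
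\end{proof}

\begin{Lemma}\label{Shift}
Let $f:L\to M$ be an irreducible monomorphism with cokernel $N$. If $L,M,N\in\F^+$ and $L$ has no non-zero projective summand, then $\tau f$ is an irreducible monomorphism with cokernel $\tau N$.
\end{Lemma}

\begin{proof}
The sequence $0\to\tau L\to\tau M\to\tau N\to0$ is exact. The functor $\langle\delta\rangle$ is the kernel of $\Ext(N,-)\to\Ext(M,-)$. By \eqref{ARF}, its annihilator in $\Hom(-,\tau N)$ is $\langle\tau g\rangle$. Taking annihilators is an order reversing bijection on subfunctors, so $\tau g$ is a waist. It is not a retraction, since $\langle\delta\rangle\ne0$.
\end{proof}

\begin{Prop}\label{Branch}
Let $X\to M$ be an irreducible monomorphism with $M$ indecomposable and $X$ decomposable. Then $M$ is finitely presented, and its component in $\Gamma_Q$ contains a projective.
\end{Prop}

\begin{proof}
By (a), we may assume that $X=A\oplus B$ with $A,B$ indecomposable. By Proposition \ref{Coker}, $M/A$, $M/B$ and $M/X$ are finitely presented. Hence so are the kernel $B$ of $M/A\to M/X$, likewise $A$, and therefore $M$.

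Suppose that the component contains no projective. By Proposition \ref{Step}, $\tau(M/A)$ is a quotient of $A$ and $\tau(M/B)$ is a quotient of $B$. As $M$ embeds in $M/A\oplus M/B$ and $\tau$ is left exact,
$$\udim\tau M\le\udim A+\udim B\lneq\udim M.$$
In particular $M\in\F^+$, and $\tau M$ lies in the same component. Also $X$ and $M/X$ lie in $\F^+$, as $\tau$ is exact on the sequence joining them. By Lemma \ref{Shift}, $\tau A\oplus\tau B\to\tau M$ satisfies our hypotheses again. So $\tau M$ is finitely presented as well as finitely co-presented, hence finite dimensional. Repeating the argument gives an infinite descent $\dim\tau M>\dim\tau^2M>\cdots$, which is absurd.
\end{proof}

\section{Almost split sequences}

\begin{Theo}\label{ASS}
An indecomposable $N\in\rep(Q)$ is the ending term of an almost split sequence in $\rep(Q)$ if and only if $N$ is finitely presented and not projective, and $D\Tr N$ is locally finite dimensional. The starting term is then $D\Tr N$, which is finitely co-presented.
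\end{Theo}

\begin{proof}
Sufficiency is Auslander's theorem. Conversely, let $\delta\in\Ext(N,L)$ be almost split in $\rep(Q)$. By Proposition \ref{Coker}, $N$ is finitely presented. Let $u:L\to\tau N$ be given by Lemma \ref{Waist}. Since $\rad(L,X)\delta=0$, every morphism from an object $X$ of $\rep(Q)$ to $\tau N$ factors through $u$. By Lemma \ref{Dense}, $u$ is onto, so $N\in\F^+$. The last assertion follows from the uniqueness of almost split sequences.
\end{proof}

Dually, the starting terms are the indecomposable non-injective objects of $\F^-$.

\medskip

Call a component of $\Gamma_Q$ \emph{regular} if it contains no projective and no injective. By Proposition \ref{Branch}, an irreducible morphism from a decomposable object to a vertex of a regular component is an epimorphism. Dually, an irreducible morphism from such a vertex to a decomposable object is a monomorphism.

Suppose that a regular component $\C$ contains an almost split sequence $0\to X_0\to E\to X_1\to0$ with $E$ indecomposable. Let $(X_i)_{i\in I}$ be the $\tau$-orbit of $X_0$ in $\rep(Q)$. Thus $I$ is an interval of $\Z$ and $\tau X_{i+1}=X_i$. For $i\in I$, we have $i-1\in I$ if and only if $X_i\in\F^+$, and $i+1\in I$ if and only if $X_i\in\F^-$. Put $X_{i,i}=X_i$ and $X_{i+1,i}=0$.

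\begin{Prop}\label{Wing}
For $i<j$ in $I$, there are indecomposable objects $X_{i,j}$ and almost split sequences
$$\omega_{i,j}:\quad0\to X_{i,j-1}\to X_{i+1,j-1}\oplus X_{i,j}\to X_{i+1,j}\to0.$$
Every irreducible $X_{i,j-1}\to X_{i,j}$ is a monomorphism with cokernel $X_j$, and every irreducible $X_{i,j}\to X_{i+1,j}$ is an epimorphism with kernel $X_i$.
\end{Prop}

\begin{proof}
We use induction on $p=j-i$, and prove at the same time that $\tau X_{i+1,j+1}\cong X_{i,j}$ when $j+1\in I$.

\smallskip
\emph{Step 1: construction.} Put $L=X_{i,j-1}$, $A=X_{i+1,j-1}$ and $M=X_{i+1,j}$. Then $M\in\F^+$, being filtered by $X_{i+1},\ldots,X_j$, and $\tau M\cong L$. By induction and (c), the almost split sequence ending in $M$ has the form
$$0\longrightarrow L\stackrel{\binom{a}{f}}{\longrightarrow}A\oplus G\stackrel{(a',\,g)}{\longrightarrow}M\longrightarrow0.$$
Put $X_{i,j}=G$. The sequence gives a bicartesian square. So $f$, like $a'$, is a monomorphism with cokernel $X_j$, and $g$, like $a$, is an epimorphism with kernel $X_i$. By (c), the last assertions will follow once $G$ is known to be indecomposable.

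If $j+1\in I$, apply Lemma \ref{Shift} to $\omega_{i+1,j+1}$. It gives an irreducible monomorphism $L\to A\oplus\tau X_{i+1,j+1}$ with cokernel $M$. The target is a summand of $A\oplus G$ with the same dimension vector, so $\tau X_{i+1,j+1}\cong G$. Thus the $X_{i,j}$ with $j-i=p$ are all indecomposable or all decomposable. For $p=1$ they are indecomposable by hypothesis. Assume from now on that $p\ge2$ and that they are decomposable.

\smallskip
\emph{Step 2: we have $I=\Z$.} Write $G=B\oplus C$ with $B$ indecomposable. The irreducible morphisms $L\to A\oplus B$ and $L\to A\oplus C$ are monomorphisms. The second of these shows that $B\to M$ is a monomorphism. By Proposition \ref{Coker}, $A$ and $B$ are finitely presented subrepresentations of $M$, and $L$ is a finitely presented subrepresentation of $A\oplus B$. So $A$, $B$, $L$ and the kernel $X_i$ of $a$ lie in $\F^+$. Hence $i-1\in I$, and dually $j+1\in I$. As this holds whenever $j-i=p$, we get $I=\Z$. By Lemma \ref{Free}(3), all the $X_l$ are finite dimensional.

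\smallskip
\emph{Step 3: if $\iota:X_i\to L$ is the kernel of $a$, then every $c:X_i\to L$ factors through $\iota$.} We show by induction on $l=i,\ldots,j-1$ that $c$ factors through the kernel $\iota_l:X_i\to X_{i,l}$ of any irreducible $X_{i,l}\to X_{i+1,l}$. For $l=i$ we take the zero morphism, and there is nothing to prove. For $l>i$, complete the given morphism to a sequence $\omega_{i,l}$, with first map $\binom{a_0}{f_0}$. Then $\iota_l=f_0\iota_{l-1}$ for a kernel $\iota_{l-1}$ of $a_0$. By induction $c=c_0\iota_{l-1}$. As $X_{i,l-1}\not\cong L$, the morphism $c_0$ is not a section. So $c_0=c_1a_0+c_2f_0$, and $c=c_2\iota_l$.

\smallskip
\emph{Step 4: we have $\dim\End(G)/\rad(G,G)\le\dim k_L$.} For $\lambda\in\End(L)$, write $f\lambda=\gamma a+\psi f$ with $\psi\in\End(G)$. The pair $(\gamma,\psi)$ is unique up to a morphism factoring through the radical morphism $(a',g)$. If $\lambda$ is radical, it factors through $\binom{a}{f}$, so $\psi$ can be chosen radical. Thus $\lambda\mapsto\psi$ induces a linear map $k_L\to\End(G)/\rad(G,G)$. We show that it is onto.

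Let $\psi\in\End(G)$, let $\pi:G\to X_j$ be the cokernel of $f$, and put
$$h=\pi\psi f\iota:\ X_i=\tau^pX_j\longrightarrow X_j.$$
This is not an isomorphism, since $\iota$ is not a section. If it were a monomorphism, the $\tau^{np}h$, for $n\ge0$, would form an infinite strictly descending chain of finite dimensional representations. Dually, it is not an epimorphism. So its image $J$ is a proper quotient of $X_i$ and a proper subrepresentation of $X_j$. Now $f\iota$ is the kernel of the irreducible epimorphism $g$, and $\pi$ is the cokernel of the irreducible monomorphism $f$. By the criterion, $X_i\to J$ factors through $f\iota$, and $J\to X_j$ factors through $\pi$. Hence $h=\pi\psi'f\iota$, where $\psi'\in\End(G)$ factors through $J$.

By Step 2, $X_i$ embeds in every indecomposable summand $B$ of $G$, so $\dim J<\dim B$. Therefore $\psi'$ is radical. Since $\pi(\psi-\psi')f\iota=0$, Step 3 gives $\lambda\in\End(L)$ with $(\psi-\psi')f\iota=f\lambda\iota$. So $f\lambda-(\psi-\psi')f$ factors through $a$, as required.

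\smallskip
\emph{Step 5: contradiction.} Let $B$ be an indecomposable summand of $G$, with multiplicity $n$ in $G$ and $m$ in $A\oplus G$. Then
$$n^2\dim k_B\le\dim\End(G)/\rad(G,G)\le\dim k_L\le\dim\Irr(L,B)=m\dim k_B.$$
If $G$ has two non-isomorphic indecomposable summands, the first inequality is strict, and we may choose $B\not\cong A$. This gives $n^2<n$. Otherwise $G=B^n$ with $n\ge2$, and we get $n^2\le n+1$. Both are impossible.
\end{proof}

\section{Tails and linear components}

\begin{Defn}
A \emph{tail} $T$ consists of distinct vertices $x_0,x_1,\ldots$ and arrows $\beta_1,\beta_2,\ldots$, where $\beta_n$ joins $x_{n-1}$ and $x_n$, such that $\beta_n$ and $\beta_{n+1}$ are the only arrows incident with $x_n$, for each $n\ge1$. An index $n\ge1$ is \emph{outward} if $\beta_n$ ends at $x_n$, and \emph{inward} otherwise. The tail is \emph{zigzag} if both cases occur infinitely often. For $n\ge0$, let $H_n$ be the representation which is $k$ at $x_m$ for $m\ge n$, the identity on $\beta_m$ for $m>n$, and zero elsewhere.
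\end{Defn}

The restriction to $T$ of any $X\in\rep(Q)$ is a direct sum of interval representations; see \cite{Bo}. An interval summand vanishing at $x_0$ is a summand of $X$. So an indecomposable $X$ either is such an interval representation, or has $\dim X(x_n)$ non-increasing in $n$. In both cases $X(\beta_n)$ is invertible for large $n$. We write $\rho_T(X)$ for the eventual value of $\dim X(x_n)$. A morphism is a \emph{$T$-isomorphism} if it is invertible at $x_n$ for all large $n$.

\begin{Lemma}\label{Linear}
Let $T$ be a zigzag tail. If $n<m$ are consecutive outward indices, then the inclusion $H_m\to H_n$ is irreducible. The component $\LL_T^+$ containing these arrows is linear and has no source. Its vertices $X$ have $\rho_T(X)=1$ and are neither finitely presented nor finitely co-presented. The irreducible morphisms between them are $T$-isomorphisms.
\end{Lemma}

\begin{proof}
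Suppose that the inclusion factors through $X$. For some interval summand $J$ of the restriction of $X$ to $T$, the composite $H_m\to J\to H_n$ is non-zero. Then $J=H_l$ with $l\le m$. Since $n$ is outward, a non-zero morphism $H_l\to H_n$ requires that $l\ge n$ and that $l$ be outward. So $l\in\{n,m\}$, and $J$ is a summand of $X$. Hence $H_m\to X$ is a section or $X\to H_n$ is a retraction.

The paths starting or ending at a given vertex meet only finitely many $x_n$. So finitely presented and finitely co-presented representations vanish at $x_n$ for large $n$. By Proposition \ref{Coker} and its dual, an irreducible morphism between finite direct sums of indecomposable objects is a $T$-isomorphism. Thus $\rho_T=1$ on $\LL_T^+$, and there is no irreducible $A\oplus B\to M$ or $M\to A\oplus B$ with $A,B,M$ in $\LL_T^+$. By (b) and its dual, each vertex has at most one incoming and one outgoing arrow, and each non-zero $\Irr(X,Y)$ has dimension one over both $k_X$ and $k_Y$. The outward $H_n$ form a path which is infinite to the left, and the lemma follows.
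\end{proof}

Dually, the $H_n$ with $n$ inward lie in a linear component $\LL_T^-$ with no sink. If $T'$ is a different zigzag tail, then $\rho_{T'}(H_n)=0$, so the components attached to $T$ and $T'$ are different.

The next lemma is the source of tails.

\begin{Lemma}\label{Wave}
Let $J$ be $\Z$ or the set of positive integers. Let $\phi_j:Q_0\to\N$, for $j\in J$, be non-zero functions such that each pair $(\phi_j,\phi_{j+1})$ satisfies \eqref{Mesh}. Suppose that, for each $x$, $\phi_j(x)=0$ for all large $j$.
\begin{enumerate}[$(1)$]
\item $Q$ has a tail each of whose vertices is in the support of some $\phi_j$.
\item If $J=\Z$, then $Q$ is locally finite and has no oriented cycle. Moreover, for each vertex $x$ there is $j$ such that every successor of $x$ is in the support of some $\phi_l$ with $l\ge j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\ell(x)$ be the largest $j$ with $\phi_j(x)\ne0$. If there is none, put $\ell(x)=-\infty$ when $J=\Z$, and $\ell(x)=0$ otherwise. The function $\ell$ is not bounded above, so $Q_0$ is infinite. For an arrow $x\to y$, equation \eqref{Mesh} at $y$ and at $x$ gives
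$$\ell(x)\le\ell(y)\le\ell(x)+1.$$
As $Q$ is connected, $\ell$ is finite everywhere. Let $Q^*$ be obtained from $Q$ by reversing the arrows along which $\ell$ is constant. Put $a(x)=\phi_{\ell(x)}(x)>0$ if $\ell(x)\in J$. Call $x$ \emph{late} if $\ell(x)-1\in J$, and then put $b(x)=\phi_{\ell(x)-1}(x)$. Successors in $Q^*$ of late vertices are late. For $x$ late, equation \eqref{Mesh} with $j=\ell(x)$ and with $j=\ell(x)-1$ reads
$$a(x)=\sum_{x\to z}a(z),\qquad a(x)+b(x)=\sum_{x\to z}b(z)+\sum_{z\to x}a(z),$$
where the sums are now over arrows of $Q^*$. So $x$ has finite degree and starts an infinite path in $Q^*$.

Let $z_0\to z_1\to\cdots$ be any infinite path of late vertices in $Q^*$. By the first equation, $a(z_n)$ is non-increasing, hence eventually constant. From then on, $z_n$ has only one outgoing arrow, and the second equation gives $b(z_n)\ge b(z_{n+1})$. Once $b(z_n)$ is constant too, $z_n$ has only one incoming arrow. These vertices of degree two cannot repeat, because $Q$ is connected and $Q_0$ is infinite. So the path ends in a tail, which proves (1).

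If $J=\Z$, every vertex is late. So $Q$ is locally finite, and $Q^*$ has no oriented cycle by the previous paragraph. On an oriented cycle of $Q$, $\ell$ would be constant, giving an oriented cycle of $Q^*$. For the last assertion, take $j=\ell(x)$.
\end{proof}

\begin{Prop}\label{Chain}
Let $L_1\to L_0$ be an irreducible monomorphism between indecomposable objects in a component $\C$. Then one of the following holds.
\begin{enumerate}[$(1)$]
\item $L_0$ is finitely presented, and $\C$ contains a projective.
\item $L_1\in\F^-$, and $\C$ contains an almost split sequence with indecomposable middle term.
\item $\C=\LL_T^+$ for a zigzag tail $T$, and there is an infinite chain $\cdots\to L_2\to L_1\to L_0$ of irreducible monomorphisms in $\C$ with $L_j/L_{j+1}\cong\tau^j(L_0/L_1)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Apply Proposition \ref{Step} repeatedly, for as long as its case (3) holds with $L'$ indecomposable. We get $L_0\supset L_1\supset\cdots$, where the $N_j=L_j/L_{j+1}$ are finitely presented and $N_{j+1}\cong\tau N_j$.

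Suppose that the process stops at $L_r$. If $L_r$ is projective, or receives an irreducible monomorphism from a decomposable object, then (1) holds, using Proposition \ref{Branch} in the second case. Otherwise $0\to L_r\to L_{r-1}\to N_{r-1}\to0$ is almost split. Then $L_1$ is filtered by $\tau N_0,\ldots,\tau N_{r-1}\in\F^-$, and (2) holds.

Suppose that it never stops. For $j\ge1$, $N_j$ is finite dimensional by Lemma \ref{Free}(3). Since $\sum_j\udim N_j\le\udim L_0$, Lemmas \ref{Euler} and \ref{Wave} give a tail $T$ each of whose vertices supports some $N_j$ with $j\ge1$. Choose $n$ with $\dim L_1(x_n)=\rho_T(L_1)$. If every $L_j$ had non-increasing dimensions along $T$, then
$$\dim L_j(x_n)\ge\rho_T(L_j)=\rho_T(L_1)\qquad\text{for all }j\ge1.$$
This would give $N_j(x_n)=0$ for all $j\ge1$, contrary to the choice of $T$. So some $L_j$ is an interval representation on $T$. Being infinite dimensional, it is some $H_m$. The subsequent terms of the chain are then of the form $H_l$, for an increasing sequence of outward indices $l$. If $T$ is zigzag, (3) holds. If not, $H_l=P_{x_l}$ for large $l$, and (1) holds.
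\end{proof}

By Lemma \ref{Linear}, only case (3) can occur for a monomorphism in $\LL_T^\pm$, and only its dual for an epimorphism.

\begin{Prop}\label{Shape}
Let $T$ be a zigzag tail.
\begin{enumerate}[$(1)$]
\item $\LL_T^+$ has no sink if and only if $Q$ is locally finite and has no infinite sourced path.
\item $\LL_T^+=\LL_T^-$ if and only if $Q$ is of type $\mathbb{A}_\infty$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Sufficiency in $(1)$.} By K\"onig's lemma, every $P_x$ is finite dimensional. So every finitely presented representation is finite dimensional and lies in $\F^-$, and every $I_x$ lies in $\rep(Q)$. Let $M\in\LL_T^+$, and take an irreducible $L\to M$ in this component. If it is an epimorphism, $M$ has a successor by the dual of Proposition \ref{Chain}. Otherwise, its cokernel $M\to N$ is a waist of $\Hom(-,N)$. By the dual of (a), it suffices to find any irreducible morphism starting in $M$.

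Suppose that $N$ is not injective, and put $N'=\tau^-N$. By \eqref{ARF} and Lemma \ref{Waist}, there is a non-split sequence $0\to M\to M'\stackrel{g'}{\to}N'\to0$ which is a waist of $\Ext(N',-)$. Fix an epimorphism $p:P\to N'$ with $P$ finite dimensional projective. For any $v:X\to N'$, either the epimorphism $(v,p)$ factors through $g'$, or $g'$ factors through $(v,p)$. We have $\Hom(M',P)=0$, as $M$ and $N'$ are indecomposable and not projective. So in the second case $g'$ factors through $v$. Hence $M\to M'$ is irreducible.

Suppose that $N=I_z$. Then $D\Hom(-,N)=\Hom(P_z,-)$, so this functor has a non-zero waist $w:P_z\to M$. Embed $P_z$ in a finite direct sum of $I_x$'s. As $M$ is not injective, $\Hom(I_x,M)=0$, so $w$ does not factor through this embedding. Hence the embedding factors through $w$, and $w$ is a monomorphism. It does not split, so $M\to M/P_z$ is irreducible.

\smallskip
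\emph{Proof of $(2)$.} If $Q$ is of type $\mathbb{A}_\infty$, take $T=Q$. All vertices of $\LL_T^+$ are among the $H_n$, $n\ge0$. This component has no sink, so it contains infinitely many $H_n$ with $n$ not outward. Hence it meets $\LL_T^-$.

Conversely, let $\LL=\LL_T^+=\LL_T^-$. Write $X\preceq Y$ if there is a $T$-isomorphism $X\to Y$. Let $X$ be indecomposable with $\rho_T(X)=1$. We claim that $X\in\LL$. Suppose not. We first show that, for an irreducible $f:L\to M$ in $\LL$, $L\preceq X$ implies $M\preceq X$.

Let $a:L\to X$ be a $T$-isomorphism. For $n$ inward, let $Y_n$ be the subrepresentation of $X\oplus M$ which is the image of $\binom{a}{f}$ at $x_m$ for $m\ge n$, and is the whole space at the other vertices. The $Y_n$ increase and have union $X\oplus M$. If every $L\to Y_n$ were a section, then so would be $\binom{a}{f}$, by \eqref{Lim}. This is not so, as neither $a$ nor $f$ is a section. Since $f$ is irreducible, some projection $Y_n\to M$ is a retraction. Both projections from $Y_n$ are $T$-isomorphisms, so $M\preceq Y_n\preceq X$.

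Now $H_m\preceq X$ for large outward $m$. Following $\LL$, we get $H_n\preceq X$ for all large inward $n$. For $n$ large, a $T$-isomorphism $H_n\to X$ is non-zero at $x_n$, and $X(\beta_n):X(x_n)\to X(x_{n-1})$ is invertible. This contradicts $H_n(x_{n-1})=0$, and proves the claim.

So any two indecomposable objects with $\rho_T=1$ are comparable under $\preceq$, and all but finitely many of them are among the $H_n$. The second fact excludes type $\mathbb{A}_\infty^\infty$. If $Q$ is not of type $\mathbb{A}_\infty$, we can therefore prolong $T$ backwards until $x_0$ carries either a loop, or two arrows $\gamma,\gamma'\ne\beta_1$ which are not loops. In the first case, letting the loop act on $H_0$ as $0$ and as $1$ gives two incomparable objects.

In the second case, for $\Sigma\subseteq\{\gamma,\gamma'\}$, form $H_\Sigma$ from $H_0$ as follows. For each arrow in $\Sigma$, add a basis vector at its other end, linked by that arrow to the basis vector at $x_0$. These objects are indecomposable, since an endomorphism vanishing at $x_0$ has square zero. A $T$-isomorphism $H_\Sigma\to H_{\Sigma'}$ is non-zero at $x_0$. So none exists if an arrow of $\Sigma'\setminus\Sigma$ starts at $x_0$, or if an arrow of $\Sigma\setminus\Sigma'$ ends at $x_0$. If $\gamma,\gamma'$ both start or both end at $x_0$, then $H_{\{\gamma\}}$ and $H_{\{\gamma'\}}$ are incomparable. Otherwise $H_\emptyset$ and $H_{\{\gamma,\gamma'\}}$ are incomparable. This contradiction proves (2).

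\smallskip
\emph{Necessity in $(1)$.} Suppose that $\LL_T^+$ has no sink. If it contains an epimorphism, then it equals $\LL_T^-$. So $Q$ is of type $\mathbb{A}_\infty$ with a zigzag tail, and the condition holds. Otherwise, the component is a chain of monomorphisms $L_{j+1}\to L_j$, for $j\in\Z$. Apply Proposition \ref{Chain}(3) to each of them. It shows that the functions $\phi_j=\udim L_j-\udim L_{j+1}$ have finite supports and satisfy the hypotheses of Lemma \ref{Wave}. So $Q$ is locally finite without oriented cycles, and the successors of any vertex $x$ lie in the support of some $L_j$. This support has finitely many vertices outside $T$, and $x$ has finitely many successors in $T$. Hence no infinite path starts at $x$.
\end{proof}

\section{The Auslander-Reiten quiver of $\rep(Q)$}

In this section, $Q$ is neither finite Dynkin nor Euclidean. We begin with the components which contain a projective.

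\begin{Lemma}\label{Succ}
If $X\to Y$ is an arrow of $\Gamma_Q$ and $X\in\F^+$, then $Y\in\F^+$.
\end{Lemma}

\begin{proof}
Let $f:X\to Y$ be irreducible. If $f$ is a monomorphism, $Y$ is finitely presented by Proposition \ref{Coker}. If $f$ is an epimorphism, the dual of Proposition \ref{Chain} shows that $Y\in\F^+$ or that $X$ is finitely co-presented. In the latter case $X$ is finite dimensional, so the kernel of $f$ is finitely generated. Thus $Y$ is finitely presented in all cases.

Put $F=\Ext({\rm coker}f,-)$ if $f$ is a monomorphism, and $F=\Hom(\ker f,-)$ otherwise. This functor has finite dimensional values. The extension class, or the inclusion of the kernel, is a non-zero waist $\delta\in F(X)$. For $Z\in\rep(Q)$, there is an exact sequence
$$0\to F(Z)/\langle\delta\rangle(Z)\to\Ext(Y,Z)\to\Ext(X,Z).$$
By Lemma \ref{Waist}, the dual of the first term embeds in $\langle u\rangle(Z)$, which is a quotient of $\Hom(Z,X)$. By \eqref{ARF}, we get
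$$\dim\Hom(Z,\tau Y)\le\dim\Hom(Z,X)+\dim\Hom(Z,\tau X).$$
Let $V\subseteq\tau Y$ be finite dimensional, and let $Z$ be a finite dimensional quotient of $P_x$ through which all morphisms $P_x\to V$ factor. The inequality gives $\dim V(x)\le\dim X(x)+\dim(\tau X)(x)$. So the directed union of the spaces $V(x)$ is finite dimensional, and $\tau Y\in\rep(Q)$ by Lemma \ref{Dense}.
\end{proof}

Let $\PP_Q$ be the full subquiver of $\Gamma_Q$ on the non-zero objects $\tau^{-i}P_x$, where $i\ge0$, $P_x\in\rep(Q)$, and $\tau^{-l}P_x\in\F^-$ for $0\le l<i$. Define $\II_Q$ dually. The quiver $\N Q^{\rm op}$ has vertices $(i,x)$ with $i\ge0$, and arrows $(i,y)\to(i,x)\to(i+1,y)$ for each arrow $x\to y$ of $Q$. The quiver $\N^-Q^{\rm op}$ is defined in the same way with $i\le0$.

\begin{Prop}\label{Prep}
The quiver $\PP_Q$ is a union of components and is disjoint from $\II_Q$. The map $\tau^{-i}P_x\mapsto(i,x)$ identifies it with a full predecessor closed subquiver of $\N Q^{\rm op}$. It is connected if $Q$ is interval finite. It is all of $\N Q^{\rm op}$ if and only if $Q$ is locally finite and has no infinite sourced path.
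\end{Prop}

\begin{proof}
If $P_x\in\rep(Q)$, no oriented cycle passes through $x$. So $\End(P_x)=k$, and $\bigoplus_{x\to y}P_y\to P_x$ is minimal right almost split. All objects of $\PP_Q$ lie in $\F^+$ and have endomorphism algebra $k$.

We show by induction on $i$ that the neighbours of $X=\tau^{-i}P_x$ lie in $\PP_Q$. Its immediate predecessors are projective if $i=0$, and are immediate successors of $\tau X$ if $i>0$. An immediate successor $Y$ lies in $\F^+$ by Lemma \ref{Succ}. So either $Y$ is projective, or $\tau Y$ is an immediate predecessor of $X$. Thus $\PP_Q$ is a union of components. The arrows ending in a projective are as in $\N Q^{\rm op}$. For $Y$ not projective, $\dim\Irr(X,Y)=\dim\Irr(\tau Y,X)$. By induction on $i+j$, the number of arrows $\tau^{-i}P_x\to\tau^{-j}P_y$ is therefore as in $\N Q^{\rm op}$.

We prove by induction on $i$ that the image contains the immediate predecessors of each of its vertices $(i,x)$. This is clear for $i=0$. Suppose that $(i+1,x)$ is in the image, so that $X=\tau^{-i}P_x$ lies in $\F^-$ and is not injective. An immediate predecessor $Z$ of $X$ lies in $\F^-$ by the dual of Lemma \ref{Succ}. It is not injective, as $\Hom(Z,X)\ne0$. So $\tau^-Z\in\PP_Q$. This accounts for all immediate predecessors of $(i+1,x)$, except, when $i=0$, the vertices $(0,w)$ given by arrows $\alpha:w\to x$. The morphism $\alpha:P_x\to P_w$ is not a section, since its image is spanned by paths of positive length. The almost split sequence starting in $P_x$ is almost split in $\Rep(Q)$, so $\alpha$ factors through its middle term. The indecomposable summands of this term which map non-trivially to $P_w$ are of the form $P_v$, and $v\ne x$ because $\Gamma_Q$ has no loops. As $\alpha$ has length one, $v=w$ for one of them. Hence $P_w\in\rep(Q)$.

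Suppose that a component $\C$ lies in both $\PP_Q$ and $\II_Q$. Its objects lie in $\F^+\cap\F^-$, so they are finite dimensional. Let $P_x\in\C$. Then $P_y\in\C$ for every arrow $x\to y$. For an arrow $w\to x$, the non-split monomorphism $P_x\to P_w$ shows that $P_x$ is not injective, so $P_w\in\C$ by the previous paragraph. Thus all the $P_x$, and dually all the $I_x$, are finite dimensional. So $Q$ is locally finite without infinite paths. For such a quiver, the preprojective component contains no injective unless $Q$ is finite Dynkin; see \cite[VIII.1]{ARS} for $Q$ finite and \cite[Section 4]{BLP} for $Q$ infinite. This is a contradiction.

If $Q$ is interval finite, $\PP_Q$ contains every $P_x$, so it is connected. If $\PP_Q=\N Q^{\rm op}$, every $P_x$ is finitely co-presented and hence finite dimensional. So no infinite path starts at $x$, and finitely many arrows start or end at $x$. Conversely, under these conditions every finitely presented representation lies in $\F^-$. As $\PP_Q$ contains no injective, every $\tau^{-i}P_x$ is then defined.
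\end{proof}

\begin{Prop}\label{Regular}
A regular component $\C$ which is not of the form $\LL_T^\pm$ is a quasi-wing. For each of its arrows $X\to Y$, we have $X\in\F^-$ or $Y\in\F^+$.
\end{Prop}

\begin{proof}
We may assume that $\C$ has an arrow. Proposition \ref{Chain} and its dual give the second assertion. They also show that $\C$ contains an almost split sequence with indecomposable middle term. Let $\mathcal W$ be the set of objects $X_{i,j}$, for $i\le j$ in $I$, given by Proposition \ref{Wing}. If $X_{i,j}\in\F^-$, then its quotient $X_j=X_{i,j}/X_{i,j-1}$ lies in $\F^-$. So $j+1\in I$, and the almost split sequence starting in $X_{i,j}$ is $\omega_{i,j+1}$. By duality, every almost split sequence with an end term in $\mathcal W$ is one of the $\omega_{i,j}$. We also note the following.
\begin{enumerate}
\item[$(*)$] If $A\oplus B\to M$ is irreducible, with $A,B,M\in\C$ and $A,B\in\F^-$, then $M\in\F^-$.
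\end{enumerate}
Indeed, this morphism is an epimorphism with finitely co-presented kernel.

We claim that every arrow incident with $M=X_{i,j}$ joins two objects which are adjacent in one of the sequences $\omega$. Let $M\in\F^+$. The claim is clear for arrows ending in $M$. For an arrow $M\to Y$, Lemma \ref{Succ} gives $Y\in\F^+$. So there is an arrow $\tau Y\to M$, whence $\tau Y\in\mathcal W$, and we use the sequence starting in $\tau Y$. The case $M\in\F^-$ is dual. In the remaining case $I=[i,j]$, and every immediate predecessor of $M$ lies in $\F^-$. By (b) and $(*)$, the only one is $X_{i,j-1}$. Dually, the only immediate successor is $X_{i+1,j}$. This proves the claim, so $\mathcal W$ is the vertex set of $\C$.

Next, $\dim_{k_X}\Irr(X,Y)=1$ for every arrow $X\to Y$ of $\C$. If $Y\in\F^+$, this holds because the middle terms of the sequences $\omega$ have no repeated summand. Otherwise $X\in\F^-$. If the dimension were at least two, (b) and $(*)$ would give $Y\in\F^-$. The sequences starting in $X$ and in $Y$ would then give
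$$\dim_k\Irr(X,Y)=\dim_k\Irr(Y,\tau^-X)=\dim_kk_{\tau^-X}=\dim_kk_X,$$
a contradiction. Dually, $\dim_{k_Y}\Irr(X,Y)=1$.

It remains to show that the $X_{i,j}$ are pairwise non-isomorphic. Otherwise, choose $X_{i,j}\cong X_{i',j'}$ with $(i,j)\ne(i',j')$ and $j-i$ minimal. The intervals $[i,j]$ and $[i',j']$ are not both $I$, so by duality we may assume that this object lies in $\F^+$. Compare the summands of smaller dimension vector in the middle terms of $\omega_{i-1,j}$ and $\omega_{i'-1,j'}$. We get $X_{i,j-1}\cong X_{i',j'-1}$. By minimality both are zero, so $X_i\cong X_{i'}$ with $i\ne i'$. Hence $I=\Z$, and the $X_l$ are periodic and finite dimensional. Let $d$ be the sum of their dimension vectors over a period. By \eqref{Mesh},
$$2d(x)=\sum_{w\to x}d(w)+\sum_{x\to y}d(y)\qquad\text{for all }x\in Q_0.$$
If $d$ vanishes at a vertex, it vanishes at its neighbours. So $d$ is positive everywhere, and $Q$ is finite. A finite connected graph with a positive additive function is Euclidean \cite{HPR}, which we have excluded.
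\end{proof}

We can now prove the main theorem.

\begin{Theo}\label{Main}
Let $k$ be any field, and let $Q$ be any connected quiver which is neither finite Dynkin nor Euclidean. The Auslander-Reiten quiver of $\rep(Q)$ is the disjoint union of the following.
\begin{enumerate}[$(1)$]
\item The preprojective part $\PP_Q$, a full predecessor closed subquiver of $\N Q^{\rm op}$ containing every $P_x$ which lies in $\rep(Q)$. It is connected if $Q$ is interval finite. It equals $\N Q^{\rm op}$ if and only if $Q$ is locally finite and has no infinite sourced path.
\item The preinjective part $\II_Q$, a full successor closed subquiver of $\N^-Q^{\rm op}$ containing every $I_x$ which lies in $\rep(Q)$. It is connected if $Q$ is interval finite. It equals $\N^-Q^{\rm op}$ if and only if $Q$ is locally finite and has no infinite sinked path.
\item Quasi-wings. There are infinitely many if $Q$ is not of type $\mathbb{A}_\infty$, $\mathbb{A}_\infty^\infty$ or $\mathbb{D}_\infty$.
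\item The infinite linear components $\LL_T^+$ and $\LL_T^-$, where $T$ runs through the zigzag tails of $Q$. They are pairwise distinct, except that $\LL_T^+=\LL_T^-$ in type $\mathbb{A}_\infty$. The component $\LL_T^+$ is infinite in both directions if $Q$ is locally finite with no infinite sourced path, and is $\cdots\to\circ\to\circ$ otherwise. The component $\LL_T^-$ is infinite in both directions if $Q$ is locally finite with no infinite sinked path, and is $\circ\to\circ\to\cdots$ otherwise.
\end{enumerate}
\end{Theo}

\begin{proof}
Everything except the number of quasi-wings follows from Lemma \ref{Linear}, Propositions \ref{Shape}, \ref{Prep} and \ref{Regular}, and their duals.

If $Q$ is not of one of the three types in (3), it has a Euclidean subquiver $Q'$, not necessarily full. View $\rep(Q')$ as a full subcategory of $\rep(Q)$, closed under subobjects and quotients. The mouths of its homogeneous tubes give infinitely many pairwise Hom-orthogonal objects $R$. Each has a sequence $\omega:0\to R\to E\to R\to0$ which is almost split in $\rep(Q')$, with $E$ indecomposable.

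If $R\in\F^+$, choose $v:R\to\tau R$ which pairs non-trivially with $\omega$ under \eqref{ARF}. The pushout of $\omega$ to any proper quotient of $R$ splits, so $v$ is a monomorphism. As $\tau$ is left exact, $R$ embeds in $\tau^jR$ whenever $j\ge0$ and $\tau^jR$ is defined in $\rep(Q)$. Hence $R\notin\PP_Q$, and dually $R\notin\II_Q$. Being finite dimensional, $R$ lies in no $\LL_T^\pm$, so it lies in a quasi-wing. An irreducible monomorphism ending in $R$ would be irreducible in $\rep(Q')$, so there is none. Thus $R$ is isolated or is one of the $X_i$. If two of these objects were in the same quasi-wing, one would embed in the other. So they lie in different quasi-wings.
\end{proof}

\begin{Cor}\label{Arrows}
Let $X\to Y$ be an arrow of $\Gamma_Q$. Then $X$ is finitely co-presented, or $Y$ is finitely presented, or the arrow lies in some $\LL_T^\pm$. In particular, if $Q$ is strongly locally finite, the components outside $\rrep(Q)$ which have an arrow are exactly the $\LL_T^\pm$.
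\end{Cor}

\begin{proof}
The first assertion follows from Propositions \ref{Prep} and \ref{Regular} and duality. By \cite{Pa2}, a component containing a finitely presented or finitely co-presented object lies in $\rrep(Q)$. An object of $\rrep(Q)$ is an extension of a finitely co-presented representation by a finitely presented one. So it vanishes far along every zigzag tail, and does not lie in any $\LL_T^\pm$.
\end{proof}

\begin{Exam}
Let $Q$ be the infinite tree with all degrees equal to three, oriented so that each vertex is a sink or a source. It is strongly locally finite and is not a star quiver, so \cite{Pa3} provides linear components. As $Q$ has no tail, each of them is a single vertex. Thus no irreducible morphism starts or ends in an infinite dimensional indecomposable object of $\rep(Q)$.
\end{Exam}

\begin{Exam}
Let $Q$ be of type $\mathbb{A}_\infty^\infty$, with one zigzag tail $T$ and one tail oriented outwards. Then $\LL_T^+$ has a sink, and $\LL_T^-$ is infinite in both directions. These are the two components computed in \cite[Example 5.13]{Pa3}. If instead $Q$ is obtained by attaching $t$ zigzag tails to a finite quiver with an oriented cycle, then part (4) gives $t$ components of shape $\cdots\to\circ\to\circ$ and $t$ of shape $\circ\to\circ\to\cdots$.
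\end{Exam}

\begin{Exam}
Without interval finiteness, $\PP_Q$ can be disconnected or empty. For the quiver $a\leftarrow b\to c$ with a loop added at $b$, it consists of the two isolated vertices $P_a$ and $P_c$. For the quiver with one vertex and two loops, $\PP_Q$ and $\II_Q$ are empty, and \eqref{Mesh} has no non-zero solution in natural numbers. So every object of $\rep(Q)$ is finitely presented, yet there is no almost split sequence, and $\Gamma_Q$ has no arrow.
\end{Exam}

\begin{thebibliography}{99}

\bibitem{AB} P. Ara and M. Brustenga, \emph{Module theory over Leavitt path algebras and $K$-theory}, J. Pure Appl. Algebra 214 (2010).

\bibitem{Aus} M. Auslander, \emph{A survey of existence theorems for almost split sequences}, in: Representations of algebras (Durham, 1985), London Math. Soc. Lecture Note Ser. 116, 1986.

\bibitem{ABPRS} M. Auslander, R. Bautista, M. I. Platzeck, I. Reiten and S. O. Smal\o, \emph{Almost split sequences whose middle term has at most two indecomposable summands}, Canad. J. Math. 31 (1979).

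\bibitem{AR} M. Auslander and I. Reiten, \emph{Representation theory of Artin algebras IV}, Comm. Algebra 5 (1977).

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{Bau} R. Bautista, \emph{Irreducible morphisms and the radical of a category}, An. Inst. Mat. Univ. Nac. Aut\'onoma M\'exico 22 (1982).

\bibitem{BLP} R. Bautista, S. Liu and C. Paquette, \emph{Representation theory of strongly locally finite quivers}, Proc. London Math. Soc. 106 (2013); arXiv:1109.3176.

\bibitem{Bo} M. B. Botnan, \emph{Interval decomposition of infinite zigzag persistence modules}, arXiv:1507.01899.

\bibitem{BC} M. B. Botnan and W. Crawley-Boevey, \emph{Decomposition of persistence modules}, arXiv:1811.08946.

\bibitem{GR} P. Gabriel and A. V. Roiter, \emph{Representations of finite-dimensional algebras}, Springer, 1997.

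\bibitem{HPR} D. Happel, U. Preiser and C. M. Ringel, \emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, in: Lecture Notes in Math. 832, Springer, 1980.

\bibitem{IT} K. Igusa and G. Todorov, \emph{Radical layers of representable functors}, J. Algebra 89 (1984).

\bibitem{Kr} H. Krause, \emph{Morphisms determined by objects and flat covers}, arXiv:1403.6039.

\bibitem{Le} J. Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. 145 (1969).

\bibitem{LiL} Z. Lin and S. Liu, \emph{Auslander-Reiten theory via Nakayama duality in abelian categories}, arXiv:2512.19296.

\bibitem{Pa1} C. Paquette, \emph{A non-existence theorem for almost split sequences}, arXiv:1104.1195.

\bibitem{Pa2} C. Paquette, \emph{On the Auslander-Reiten quiver of the representations of an infinite quiver}, arXiv:1201.4833.

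\bibitem{Pa3} C. Paquette, \emph{Irreducible morphisms and locally finite dimensional representations}, arXiv:1508.04353.

\bibitem{PRY} C. Paquette, J. D. Rock and E. Y{\i}ld{\i}r{\i}m, \emph{Categories of generalized thread quivers}, arXiv:2410.14656.

\bibitem{Ri} C. M. Ringel, \emph{Finite dimensional hereditary algebras of wild representation type}, Math. Z. 161 (1978).

\bibitem{Sa} J. \v{S}aroch, \emph{On the non-existence of right almost split maps}, Invent. Math. 209 (2017); arXiv:1504.01631.

\end{thebibliography}

\end{document}
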